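# Rank-one stable pairs on surfaces via the underived Hom complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goller and Lin proved that the moduli space of stable pairs $V\to I_Z$ on a surface is the zero locus of a section of a tautological bundle, that the resulting obstruction theory agrees with the usual one, and that the virtual class is an Euler class. We give a short proof of their full theorem. A single underived Hom complex is both the linearisation of the defining equation and a model for the derived Hom complex that governs deformations of pairs. The comparison of the two theories is then the canonical map from $\mathcal Hom$ to $R\mathcal Hom$.

## 1. The theorem

Let $X$ be a smooth connected complex projective surface. Let $V$ be a locally free sheaf of rank $r$ on $X$ with $H^i(V^*)=0$ for $i>0$. Fix $k\ge 0$. Write $W=H^0(V^*)$, let $\mathbb P$ be the space of lines in $W$, and put
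$$A=\mathbb P\times X^{[k]},\qquad E=\mathcal O_{\mathbb P}(1)\boxtimes V^{*[k]}.$$
Here $V^{*[k]}$ is the tautological bundle, with fibre $H^0(V^*|_Z)$ at $Z$. The bundle $E$ has a tautological section $\sigma\colon([s],Z)\mapsto s|_Z$.

Base schemes $Y$ are of finite type over $\mathbb C$. We write $\pi\colon Y\times X\to Y$ for the projection and omit pullbacks along projections. A *family of stable pairs* over $Y$ consists of:

- a $Y$-flat coherent sheaf $F$ on $Y\times X$ whose geometric fibres are ideal sheaves of length $k$ subschemes, and whose determinant is pulled back from $Y$;
- a map $\alpha\colon V\to F$ that is nonzero on every fibre.

Let $S=S_{V,k}$ be the moduli space of such families up to isomorphism [Li].

For a family, put $J=[V\xrightarrow{\alpha}F]$ in degrees $0,1$. Restriction to the subcomplex $F[-1]$, followed by the trace, gives
$$t\colon R\mathcal Hom(J,F)\longrightarrow R\mathcal Hom(F,F)[1]\longrightarrow\mathcal O[1].$$
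For a single pair, let $\operatorname{Ext}^i(J,F)_0$ be the kernel of the induced map $\operatorname{Ext}^i(J,F)\to H^{i+1}(\mathcal O_X)$. As in [GL], the *usual deformation-obstruction theory* means the spaces $\operatorname{Hom}(J,F)_0$ and $\operatorname{Ext}^1(J,F)_0$. Goller and Lin's trace condition is
$$\operatorname{Hom}(J,F)\to H^1(\mathcal O_X)\ \text{ is surjective}.\tag{$*$}$$

**Theorem** (Goller–Lin [GL, Theorem 1.1, with Propositions 3.3 and 4.2]). *The space $S$ is the zero scheme of $\sigma$. Let $\iota\colon S\hookrightarrow A$ be the inclusion, and put*
$$D=[\,T_A|_S\xrightarrow{\ d\sigma\ }E|_S\,]\quad\text{in degrees }0,1 .$$

**(a)** *The embedding makes $D^\vee$ a perfect obstruction theory on $S$. For the universal pair there is a distinguished triangle*
$$D\longrightarrow R\pi_*R\mathcal Hom(J,F)\longrightarrow(\tau_{\ge1}R\pi_*\mathcal O)[1]\longrightarrow D[1]\tag{1}$$
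*whose second map is induced by $t$. At every closed point $p=(F,\alpha)$ satisfying $(*)$,*
$$\ker d\sigma_p\cong\operatorname{Hom}(J,F)_0,\qquad \operatorname{coker}d\sigma_p\cong\operatorname{Ext}^1(J,F)_0 .$$

**(b)** *The associated virtual class satisfies*
$$\iota_*[S]^{\rm vir}=e(E)\quad\text{in }A_{\chi(V^*)-1-(r-2)k}(\mathbb P\times X^{[k]}).$$

Triangle (1) says that $D$ is the trace-free complex called $\mathcal G^\bullet$ in [GL]. The statement therefore includes their global comparison as well as the pointwise one.

### Previous work

The only proof of the full theorem that I know is the original one, in §2.3, §3, §4 and the appendix of [GL]. Kool and Thomas, with Panov, had earlier used a similar zero locus for pairs supported on curves [KT].

The obstruction theory and the Euler class also follow from Gholampour and Thomas's theory of virtual resolutions [GT, §2], applied to $W\otimes\mathcal O\to V^{*[k]}$. See [Ji] for a derived version and [DG] for three-term complexes. These general constructions still leave the comparison with $R\mathcal Hom(J,F)$ to be done, and that comparison is the substance of the theorem.

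### What is new

The contribution of this paper is the proof of the comparison. For a pair $V\to I_Z$, consider the ordinary Hom complex
$$K=\mathcal Hom^\bullet\big([V\to I_Z],\ [\mathcal O_X\to\mathcal O_Z]\big),$$
formed **without resolving $I_Z$ by vector bundles**. We show, over any base, that
$$\pi_*K\simeq D\qquad\text{and}\qquad K\simeq R\mathcal Hom(J,F).$$
The two theories are thus the underived and derived pushforwards of one three-term complex. They differ only by the higher cohomology of its first term, which is $\mathcal O$. Section 4 lists the parts of the original proof that this removes and the ideas that it retains. No result of [GL] is assumed.

## 2. Standard facts

**(F1) Smoothness** [Fo]. The Hilbert scheme $X^{[k]}$ is smooth and projective of dimension $2k$.

**(F2) Flatness** [Ma, Theorem 22.5; HL, Lemma 2.1.7]. A map of coherent sheaves on $Y\times X$ that has $Y$-flat target and is injective on fibres is injective, with $Y$-flat cokernel. A $Y$-flat coherent sheaf is locally free wherever its fibres are.

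Torsion-free sheaves on a smooth surface have projective dimension at most one. So a flat family $F$ of them has, locally, a resolution by vector bundles
$$0\to P_1\to P_0\to F\to0.$$
In particular $F$ has a trace, with $\operatorname{tr}(\mathrm{id}_F)=\operatorname{rk}F$, and a determinant, which is canonically $F$ wherever $F$ is invertible.

**(F3) Hartogs** [EGA, 5.10.5, 6.3.1]. Let $j\colon U\hookrightarrow Y\times X$ be the complement of a closed subset that is finite over $Y$. Then $L=j_*j^*L$ for every line bundle $L$ on $Y\times X$. Indeed, $\pi$ is flat with smooth two-dimensional fibres, so $L$ has depth at least two along that subset.

**(F4) Zero loci** [BF, §6, "The basic example"; Fu, Proposition 14.1(a)]. Let $S$ be the zero scheme, with ideal $\mathcal I$, of a section $\sigma$ of a vector bundle $E$ on a smooth variety $A$. The map
$$(\sigma^*,\mathrm{id})\colon[E^*|_S\to\Omega_A|_S]\longrightarrow[\mathcal I/\mathcal I^2\to\Omega_A|_S]$$
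to the truncated cotangent complex is a perfect obstruction theory. Its virtual class is the localised top Chern class of $(E,\sigma)$, which pushes forward to $e(E)$.

## 3. Proof

### Step 1. The zero locus and the virtual class

We first embed a family in its determinant, in the standard way (compare [PT, §2]). Let $(F,\alpha)$ be a family over $Y$ and put $L=\det F$. By (F2), $F$ is invertible on an open set $U$ whose complement is finite over $Y$, and $F|_U=L|_U$. Hence $L=j_*j^*F$ by (F3), which gives a canonical map $i\colon F\to L$.

On each fibre, $i$ is generically an isomorphism and has torsion-free source, so it is injective. By (F2) we obtain an exact sequence
$$0\to F\xrightarrow{\ i\ }L\xrightarrow{\ q\ }Q\to0,\qquad Q=L\otimes\mathcal O_Z,\tag{2}$$
where $Z\subset Y\times X$ is finite and flat of degree $k$ over $Y$. Since $L=j_*j^*F$, isomorphisms between families extend uniquely to these sequences.

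Conversely, take such a $Z$ and a line bundle $L$ on $Y$. Then $I_Z\otimes L$ is flat with fibres $I_{Z_y}$. By (F3) its determinant is $L$, and the construction above returns the inclusion $I_Z\otimes L\subset L$.

Put $s=i\alpha$. Up to isomorphism, a family is therefore the same as a triple $(L,s,Z)$ in which $s\colon V\to L$ is nonzero on every fibre and
$$qs=0.$$
Without this equation, such a triple is exactly a morphism $f\colon Y\to A$, because $s$ is a nowhere vanishing section of $W\otimes L$. Finite pushforward commutes with base change, so $f^*E=\pi_*\mathcal Hom(V,Q)$ and $f^*\sigma=qs$. Thus the zero scheme of $\sigma$ represents the moduli functor.

Now (F1) and (F4) give the perfect obstruction theory and the formula $\iota_*[S]^{\rm vir}=e(E)$. The virtual dimension is
$$(\dim W-1)+2k-rk=\chi(V^*)-1-(r-2)k.$$
(If $W=0$, both $S$ and $A$ are empty.) This proves (b) and the first sentence of (a).

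### Step 2. The complex $K$ is the linearised equation

Fix a family over any base $Y$, with classifying map $f\colon Y\to S$. Put $B=[L\xrightarrow{q}Q]$ in degrees $0,1$. By (2), $i\colon F\to B$ is a quasi-isomorphism. Define
$$K=\mathcal Hom^\bullet(J,B).$$

From now on $j\colon U\hookrightarrow Y\times X$ is the complement of $Z$. By (F3),
$$\mathcal Hom(F,L)=j_*\mathcal Hom(j^*F,j^*L)=\mathcal O\cdot i .$$
So $K$ is the following complex, in degrees $-1,0,1$:
$$\mathcal O\xrightarrow{\ 1\mapsto(s,0)\ }\mathcal Hom(V,L)\oplus\mathcal Hom(F,Q)\xrightarrow{\ (a,\lambda)\mapsto qa-\lambda\alpha\ }\mathcal Hom(V,Q).\tag{3}$$

**Lemma 1.** *The termwise pushforward $\pi_*K$ is canonically quasi-isomorphic to $f^*D$.*

*Proof.* The identifications below are canonical, so we may take $Y$ affine. A section of $f^*T_A$ is an extension of $Y\to A$ to $Y[\varepsilon]$, where $\varepsilon^2=0$. A section $(a,\lambda)$ of $\pi_*K^0$ gives the extension
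$$s_\varepsilon=s+\varepsilon a,\qquad F_\varepsilon=\{x+\varepsilon y\in L[\varepsilon]\ :\ x\in F,\ q(y)=\lambda(x)\}.$$
These are the standard descriptions of tangent vectors to $\mathbb P$ (the Euler sequence) and to the Hilbert scheme [Ha, Proposition 2.3]. Every extension arises in this way, with $\lambda$ unique and $a$ unique modulo $\mathcal O_Y\cdot s$. Hence the first differential of $\pi_*K$ is injective with cokernel $f^*T_A$. Also $\pi_*K^1=f^*E$.

It remains to compute $d\sigma$. The value of $\sigma$ on the extension sends a local section $v$ of $V$ to $s(v)+\varepsilon a(v)$ modulo $F_\varepsilon$. Choose $y$ locally with $q(y)=\lambda\alpha(v)$. Then $s(v)+\varepsilon y\in F_\varepsilon$, so the value is the class of $\varepsilon(a(v)-y)$ in $\varepsilon L/\varepsilon F=\varepsilon Q$. Therefore
$$d\sigma(a,\lambda)=qa-\lambda\alpha,$$
which is the second differential in (3). ∎

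### Step 3. The complex $K$ is already derived

**Lemma 2.** *The canonical map*
$$c\colon K=\mathcal Hom^\bullet(J,B)\longrightarrow R\mathcal Hom(J,B)\cong R\mathcal Hom(J,F)$$
*is an isomorphism in the derived category. It identifies $t$ with the projection $K\to K^{-1}[1]=\mathcal O[1]$.*

*Proof.* The map $c$ induces the edge map of the spectral sequence
$$E_1^{m,n}=\bigoplus_l\mathcal Ext^n(J^l,B^{l+m})\ \Longrightarrow\ \mathcal Ext^{m+n}(J,B),$$
whose row $n=0$ is $K$. Since $V$ is locally free and $F$ has projective dimension at most one, the only other row that can be nonzero is $n=1$. That row is
$$\mathcal Ext^1(F,L)\xrightarrow{\ q\ }\mathcal Ext^1(F,Q).\tag{4}$$
The two-term resolution in (F2) gives $\mathcal Ext^1(F,M)=\mathcal Ext^1(F,\mathcal O)\otimes M$, naturally in $M$. So (4) is reduction modulo $I_Z$. But $I_Z$ annihilates $\mathcal Ext^1(F,L)\cong\mathcal Ext^2(Q,L)$. Hence (4) is an isomorphism, the row cancels, and $c$ is an isomorphism.

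For the trace, put $N=\mathcal Hom(F,Q)$. By naturality of $c$, the map $tc$ is the composite
$$K\longrightarrow\mathcal Hom^\bullet(F[-1],B)\longrightarrow R\mathcal Hom(F,F)[1]\xrightarrow{\operatorname{tr}}\mathcal O[1].$$
The second complex is $\mathcal O[1]\oplus N$, because $qi=0$. The generator $i$ of the first summand represents $\mathrm{id}_F$, which has trace $1$.

On the second summand, the map to $\mathcal O[1]$ is an element of $\operatorname{Ext}^1(N,\mathcal O)$. This group vanishes. Indeed, $N$ is supported on $Z$, so by (F3) any extension $0\to\mathcal O\to M\to N\to0$ is split by $M\to j_*j^*M=\mathcal O$. Thus $tc$ is the stated projection. ∎

A different sign convention for shifts replaces $t$ by $-t$, which affects nothing below.

### Step 4. Comparing $\pi_*K$ with $R\pi_*K$

The terms $K^0$ and $K^1$ have no higher direct images. For $\mathcal Hom(V,L)$ this is the hypothesis on $V^*$. The other two sheaves are supported on $Z$, which is finite over $Y$.

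Fix a finite affine cover of $X$. For a coherent sheaf $M$ on $Y\times X$, the relative Čech complex $\check C(M)$ represents $R\pi_*M$, and the quotient $\check C(M)/\pi_*M$ represents $\tau_{\ge1}R\pi_*M$. Apply this to each term of $K$ and take total complexes:
$$0\to\pi_*K\to\check C(K)\to\check C(K)/\pi_*K\to0.$$
In the quotient, the columns coming from $K^0$ and $K^1$ are acyclic. So the projection $K\to\mathcal O[1]$ identifies the quotient with $(\tau_{\ge1}R\pi_*\mathcal O)[1]$. By Lemmas 1 and 2, the short exact sequence gives a distinguished triangle
$$f^*D\longrightarrow R\pi_*R\mathcal Hom(J,F)\longrightarrow(\tau_{\ge1}R\pi_*\mathcal O)[1]\longrightarrow f^*D[1]$$
whose second map is induced by $t$.

Taking $Y=S$ gives (1). Taking $Y$ to be a closed point $p$ gives the exact sequence
$$0\to\ker d\sigma_p\to\operatorname{Hom}(J,F)\xrightarrow{t}H^1(\mathcal O_X)\to\operatorname{coker}d\sigma_p\to\operatorname{Ext}^1(J,F)\xrightarrow{t}H^2(\mathcal O_X)\to0 .$$
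Thus $\ker d\sigma_p\cong\operatorname{Hom}(J,F)_0$ always. The map $\operatorname{coker}d\sigma_p\to\operatorname{Ext}^1(J,F)_0$ is always surjective, and it is injective exactly when $(*)$ holds at $p$. This proves (a) and completes the proof of the theorem. ∎

## 4. Comparison with the original proof

| Task | In [GL] | Here |
|---|---|---|
| Identify $S$ with the zero scheme | Flattening stratification and Grothendieck–Verdier duality (Proposition 3.3, Lemma 3.4) | Hartogs extension |
| Construct the comparison | Split $R\mathcal Hom(I_{\mathscr Z},I_{\mathscr Z})$ over $X^{[k]}$, restrict the splitting to $S$, choose a resolution to which $\alpha$ lifts, and match chain maps (Lemma 2.3, Proposition 4.2) | The canonical map $\mathcal Hom^\bullet\to R\mathcal Hom$ |
| Remove the trace part | Four related distinguished triangles on $S$ (§4.2) | One short exact sequence |
| Pass to closed points | Derived base change and base change for relative Ext (§4.3, appendix) | Take $Y$ to be a point |
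| Compute $d\sigma$ | A global description, checked on fibres (§4.1, appendix) | One calculation over any base, reduced or not |

Several ideas are retained from [GL]: the embedding, the deduction of (b) from (F4), the complex $B$, and the use of dual numbers. The isomorphism (4) appears, for the universal ideal sheaf, inside their proof of Lemma 2.3. In hindsight, $K$ is the cone of the map $\beta$ that they construct in the proof of Proposition 4.2. Recognising that cone as $\mathcal Hom^\bullet(J,B)$ is what removes the auxiliary constructions: the comparison map then exists over every base without choices, and it is compatible with $\alpha$ by naturality.
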